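\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}

\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\DD}{\mathbf{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Fil}{Fil}
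\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\numberwithin{equation}{subsection}

\begin{document}
\title{Approximation of Siegel-Hilbert modular forms of infinite slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We approximate Siegel-Hilbert eigenforms $p$-adically by eigenforms of the same level and larger weights, with no assumption on the slope. The form must have regular weight, irreducible residual representation and generic Hodge filtration. For odd $p$ the result covers all supercuspidal parameters in genus at most two, and infinitely many in every genus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the work of Hida and Coleman, an elliptic eigenform of finite slope is a $p$-adic limit of eigenforms of the same level and larger weights. Kisin-Lai \cite{KL} extended this to Hilbert modular forms, and Mok-Tan \cite[Theorem 1.1]{MT} to forms on $\GSp_{2g}$ over a totally real field $F$. The theorem of Mok-Tan is worded without a slope condition. Its proof, however, starts from the point that the form defines on their eigencurve, and so needs a non-zero $U_{(p)}$-eigenvalue.

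Later constructions move the weight in all directions \cite{AIP,BP}, or ask for finite slope along one parabolic subgroup only \cite{BW,MTW}. In all of them, the weight at a place $v\mid p$ can move only if the local component at $v$ is not supercuspidal. Much less is known in infinite slope. Coleman-Stein \cite{CS} approximated the Teichm\"uller twists of elliptic forms of finite slope. Emerton-Pa\v{s}k\=unas \cite{EP} proved density theorems for supercuspidal points, in the Zariski topology. Conti \cite{Co} showed, under residual hypotheses, that a family of supercuspidal elliptic forms has complex multiplication if its Frobenius eigenvalues at $p$ converge to a non-zero limit.

We extend the approximation theorem to forms which may be supercuspidal at every place above $p$. Let $f$ be a cuspidal eigenform of regular weight $\kappa$, with standard Galois representation $\rho_f:G_F\to\SO_{2g+1}(\bar\QQ_p)$. Let $\sigma:F\to\bar\QQ_p$ be an embedding, inducing the place $v$. Fontaine's theory gives a quadratic space $D_\sigma$ with an action of the inertia group at $v$, and a maximal isotropic subspace $P_\sigma=\Fil^1D_\sigma$.

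Suppose that $\rho_f$ is potentially crystalline at $v$, and that the centralizer of inertia in $\so(D_\sigma)$ is abelian. Both conditions hold if the parameter at $v$ is supercuspidal, that is, discrete with trivial monodromy. We then call $f$ \emph{generic at $\sigma$} if $P_\sigma$ is in general position with respect to inertia, in the sense of Definition \ref{gp}.

\begin{theo}[Theorem \ref{main} and Proposition \ref{dense}]\label{intro}
Let $p$ be odd and let $\bar\rho_f$ be irreducible. Let $\Sigma$ be a set of embeddings at which $f$ is generic, and which induce distinct maps $\cO_F\to\bar{\mathbf F}_p$. Let $t=(t_\sigma)_{\sigma\in\Sigma}$ be non-negative multiples of an integer $t_0$ determined by the level. For every $t$ close enough to $0$ $p$-adically, there is a cuspidal eigenform $f_t$ of weight $\kappa+t$ and of the same level as $f$, such that the Hecke eigenvalues of $f_t$ away from $p$ and the level converge to those of $f$ as $t\to0$.

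General position holds on a dense Zariski open set of subspaces $P_\sigma$ in each of the following cases:
\begin{enumerate}
\item[(i)] $g\le2$;
\item[(ii)] $g\ge2$ and inertia acts by $1\oplus\bigoplus_{j=1}^g(\chi_j\oplus\chi_j^{-1})$, where the characters $\chi_2/\chi_1,\dots,\chi_g/\chi_1,\chi_1$ are non-trivial and of strictly increasing depth.
\end{enumerate}
It holds for all $P_\sigma$ with reduction in a dense Zariski open set over $\bar{\mathbf F}_p$ if
\begin{enumerate}
\item[(iii)] inertia acts tamely and $p$ exceeds a bound depending only on $g$.
\end{enumerate}
\end{theo}

If $p$ is unramified in $F$, distinct embeddings always induce distinct maps to $\bar{\mathbf F}_p$. Taking all embeddings and equal $t_\sigma$ then gives the parallel weights of \cite{MT}. There is no conflict with \cite{Co}, since we ask nothing of the Frobenius eigenvalues at $p$. We do not reach the statement one would like, with no hypothesis on $f$ at all; see Section \ref{compl}. For $g\ge2$ we use Arthur's classification \cite{Ar}, and inherit its dependence on the stabilized twisted trace formula.

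The proof uses no compact operator. It starts from the $p$-adic continuity of Hecke traces in the weight, which goes back to Koike and was used to construct finite slope families by Urban \cite{Ur} and Mahnkopf \cite{Ma}. We show that this continuity gives the theorem as soon as $f$ is a connected component of the holomorphic hull of the classical eigensystems. The differential equations that Berger \cite{Be} attaches to these eigensystems are solvable, and solvability passes to the hull by the Dwork-Robba bound \cite{DR} (compare \cite{BD} for its use in families). This restricts the directions in which a connected subset of the hull can leave $f$. General position and Thorne's vanishing theorem for adjoint Selmer groups \cite{Th} exclude them all.

Section 2 contains the automorphic input and the study of general position. In Section 3 we prove the statement on the hull, and in Section 4 we deduce the theorem.

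\section*{Notation}

\begin{itemize}
\item $G=\mathrm{Res}_{F/\QQ}\GSp_{2g}$ and $n=2g+1$. The prime $p$ is odd and $|p|=1/p$. We fix $\CC\simeq\bar\QQ_p$, and a large finite extension $E/\QQ_p$ with integers $\cO$ and uniformizer $\varpi$. Irreducible means absolutely irreducible.
\item A weight $\kappa$ consists of integers $k_{\sigma,1}\ge\dots\ge k_{\sigma,g}$ for each $\sigma$, and a central weight $w\equiv\sum_ik_{\sigma,i}\pmod 2$. It is \emph{regular} if all $k_{\sigma,g}\ge g+1$. The weight $\kappa+t$ has entries $k_{\sigma,i}+t_\sigma$ and the same $w$.
\item The level $H=\prod H_v\subset\GSp_{2g}(\hat\cO_F)$ is neat. The finite set $S$ contains the places above $p$ and those where $H_v$ is not hyperspecial. $\TT$ is the spherical Hecke algebra over $\cO$ away from $S$.
\item $t_0$ is twice the prime-to-$p$ part of the order of $H_p=\prod_{v|p}H_v$. The $t_\sigma$ are always non-negative multiples of $t_0$, and $t_\sigma=0$ for $\sigma\notin\Sigma$.
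\item The norm of a matrix is the largest norm of an entry. Analytic spaces are Berkovich spaces.
\end{itemize}

\section{Siegel-Hilbert eigensystems}

\subsection{Galois representations}

Let $Sh_H$ be the complex Siegel-Hilbert variety. For regular $\kappa$, let $V_\kappa$ be the algebraic representation of $G$ such that cusp forms of weight $\kappa$ contribute to $H^*(Sh_H,V_\kappa)$. Its highest weight on $\Sp_{2g}$ at $\sigma$ is $(k_{\sigma,i}-g-1)_i$. The next proposition assembles known results.

\begin{prop}\label{galois}
Let $\lambda$ be an eigensystem of $\TT$ in $H^*(Sh_H,V_\kappa)$. There is a semisimple $\rho_\lambda:G_{F,S}\to\GL_n(\bar\QQ_p)$ matching the standard Satake parameters of $\lambda$. If $\rho_\lambda$ is irreducible, the following hold.

(1) $\lambda$ occurs in the middle degree only, and is the eigensystem of a holomorphic cusp form of weight $\kappa$ and level $H$.

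(2) $\rho_\lambda$ takes values in $\SO_n$. Above $p$ it becomes semistable over a finite extension depending only on $H$. Its Hodge filtration at $\sigma$ jumps at $0$ and $\pm(k_{\sigma,i}-i)$.

(3) No non-zero class in $H^1(G_{F,S},\so(\rho_\lambda))$ is de Rham at all places above $p$.
\end{prop}

\begin{proof}
By \cite{Fr}, $\lambda$ comes from a cuspidal representation of a Levi subgroup $\prod\GL_{r_i}\times\GSp_{2g'}$. Apply \cite{Ar} to its restriction to $\Sp_{2g'}$. The standard Satake parameters of $\lambda$ are then those of an isobaric representation $\Pi$ of $\GL_n$ with regular integral infinitesimal character $\{0,\pm(k_{\sigma,i}-i)\}$. Each cuspidal summand of $\Pi$ is regular algebraic up to twist, so \cite{HLTT} gives $\rho_\lambda$.

Let $\rho_\lambda$ be irreducible. Then the Levi subgroup is the whole group and $\Pi$ is cuspidal. It is tempered, by Clozel's purity lemma and \cite{Ca}. So only cuspidal representations with discrete series at infinity contribute to $\lambda$. The parameter $\Pi$ has trivial component group, so \cite{Ar} and \cite[Theorems 1.2, 1.8]{Xu} allow us to make the archimedean components holomorphic. This proves (1).

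Only finitely many Bernstein components of $\Sp_{2g}(F_v)$ occur at level $H$, and on each the Langlands parameter has a constant restriction to inertia \cite{Mo}. Thus (2) follows from local-global compatibility \cite[Theorem 2.1.1]{BLGGT}, \cite{Ca}.

For (3) we first check that $\rho_\lambda$ stays irreducible over $F(\mu_{p^\infty})$. Otherwise it has a non-trivial self-twist, of order dividing $n$, and is induced from a cyclic extension of odd degree. Over that extension duality permutes the constituents and commutes with their cyclic permutation, so it fixes each of them. They have odd dimension, so each has the Hodge-Tate weight $0$. This contradicts (2).

By purity \cite{Ca}, a class as in (3) lies in the Bloch-Kato group $H^1_f$. Now \cite[Theorem A]{Th} says that the adjoint $H^1_f$ of a polarizable regular algebraic cuspidal representation over a CM field vanishes if its Galois representation is irreducible over the $p$-cyclotomic tower. Apply this to the base change of $\Pi$ to a quadratic CM extension. Irreducibility persists as $n$ is odd, and $\so(\rho_\lambda)$ is a summand of the adjoint representation.
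\end{proof}

\subsection{Hecke traces}

From now on $f$, $\kappa$ and $\Sigma$ are as in Theorem \ref{intro}, and $\fm\subset\TT$ is the maximal ideal of $f$. Let $\cS_t$ be the set of eigensystems in $H^*(Sh_H,V_{\kappa+t})$ congruent to that of $f$. Put $\cS=\coprod_t\cS_t$, and let $x_0\in\cS_0$ be the point given by $f$. All of Proposition \ref{galois} applies to each $s\in\cS$. Let $\mu(s)\ge1$ be the multiplicity of $s$. For a function $\phi$ on $\cS$ set
\[\tr_t(\phi)=\sum_{s\in\cS_t}\mu(s)\phi(s).\]

\begin{lemma}\label{trace}
(1) For $T\in\TT$ we have $\tr_t(T)\to\tr_0(T)$ as $t\to0$.

(2) There is a rational $\epsilon>0$ with $|T(s)|\le|p|^\epsilon$ for all $T\in\fm$ and $s\in\cS$.
\end{lemma}

\begin{proof}
(1) Let $\bar H_p$ be the quotient of $H_p$ by the rational central elements of $H$. The Borel-Serre compactification gives a finite complex of finite free $\cO[\bar H_p]$-modules which computes the cohomology of every $V_{\kappa+t}$, and on which $T$ acts up to homotopy (cf. \cite{Ur}). So the Lefschetz number of $T$ is a finite sum $\sum_ha_h\tr(h|V_{\kappa+t})$, with $h\in H_p$ and $a_h\in\cO$ independent of $t$.

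These characters converge uniformly in $h$. Indeed, fix $\sigma$, and let $\Lambda$ be the representation ring of the diagonal torus of $\GSp_{2g}$. Weyl's formula is a $\Lambda^W$-linear map $\Lambda\to\Lambda^W$. Specialize $\Lambda^W\to\cO$ at $\sigma(h)$, and let $a\in\Lambda\otimes_{\Lambda^W}\cO$ be the image of the weight $(t_0,\dots,t_0)$ with trivial central part. By the choice of $t_0$, the $2^g$ conjugates of this weight are $1$ on the semisimple part of $\sigma(h)\bmod\varpi$. Hence $\varpi$ divides $(a-1)^{2^g}$, and $a^{t_\sigma/t_0}\to1$ uniformly.

The Lefschetz numbers therefore converge uniformly in $T\in\TT$. For each $t$, some element of $\TT$ acts as the projector onto the $\fm$-part in both weights $\kappa$ and $\kappa+t$. Multiplying $T$ by it gives (1).

(2) Let $H'\subset H$ consist of the elements congruent to $1$ modulo $p$. It acts trivially on $V^\circ/\varpi$, where $V^\circ\subset V_{\kappa+t}$ is the Weyl lattice. Some power of $\fm$ kills $H^*(Sh_{H'},\cO/\varpi)_\fm$. By Hochschild-Serre, a power independent of $t$ kills $H^*(Sh_H,V^\circ/\varpi)_\fm$, and hence its submodule $H^*(Sh_H,V^\circ)_\fm/\varpi$.
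\end{proof}

\subsection{Hodge filtrations in general position}

\subsubsection{The definition}

Let $D$ be a non-degenerate quadratic space of dimension $n$ over $\CC_p$, on which the inertia group of a $p$-adic field acts through a finite subgroup of $\SO(D)$. Let
\[\Gamma_0\supsetneq\Gamma_1\supsetneq\dots\supsetneq\Gamma_e=1\]
be the distinct images of the upper ramification groups of index $\ge0$. Put $\fg=\so(D)$ and $\fg_i=\fg^{\Gamma_i}$. Averaging over $\Gamma_i$ gives the orthogonal projection $\pr_i:\fg\to\fg_i$.

\emph{We assume that $\fg_0$ is abelian.} It then consists of semisimple elements. The assumption holds for a supercuspidal parameter, because an automorphism of a non-abelian reductive Lie algebra, here Frobenius, has a non-zero fixed vector.

Let $\OG$ be the variety of maximal isotropic subspaces of $D$. Its cotangent space at $P$ is $\fn_P=\{N\in\fg:NP=0\}$. Set
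\[\cC(P)=\{N\in\fn_P:\pr_iN\text{ is nilpotent for all }i\}.\]
If the action is tame, $\Gamma_0$ is cyclic and $\fg_0$ is a Cartan subalgebra. In that case we fix a self-dual lattice in $D$ spanned by weight vectors, and write $\bar P$ for the reduction of $P$.

\begin{defn}\label{gp}
We say that $P$ is in \emph{general position} if one of the following holds.

(a) $\cC(P)=0$.

(b) $\cC(P)$ is a line $\CC_pN$, and some product of $n$ conjugates of $N$ under $\Gamma_{e-1}$ is non-zero.

(c) The action is tame and, for every choice of positive roots, there is no non-zero $N=N_++N_-\in\fn_{\bar P}$ such that $N_++zN_-$ is nilpotent for all $z$. Here $N_+$ and $N_-$ lie in the sums of the positive and of the negative root spaces.
\end{defn}

\subsubsection{Most subspaces are in general position}

We use the chains of subgroups of Gelfand-Tsetlin, and the argument by which Ginzburg \cite{Gi} shows that the global nilpotent cone is isotropic.

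\begin{lemma}\label{chain}
Let $M_0\subset\dots\subset M_k=\SO(D)$ be Levi subgroups, with $M_0$ a torus. Let $\cB_i$ be the flag variety of $M_i$ for $i<k$, and let $\cB_k=\OG$. Suppose that a Borel subgroup of $M_i$ has an open orbit on $\cB_{i+1}$ for each $i<k$. Then, for $P$ in a dense Zariski open set, the only $N\in\fn_P$ whose projections $N_i$ to all $\mathrm{Lie}\,M_i$ are nilpotent is $0$.
\end{lemma}

\begin{proof}
By the theorem of Brion and Vinberg, $M_i$ has finitely many orbits on $\cB_i\times\cB_{i+1}$. Cut $\prod\cB_i$ into finitely many smooth strata, on each of which every pair $(b_i,b_{i+1})$ stays in one orbit. Over a dense open subset of $\OG$, all strata are smooth over $\OG$. Take $P$ in this subset and $N$ as in the statement.

Put $b_k=P$, and choose $b_i$ whose nilradical contains $N_i$. Thus $N_i$ is a cotangent vector at $b_i$. If $(v_i)$ is tangent to the stratum at $(b_i)$, then $(v_i,v_{i+1})$ is induced by some $X\in\mathrm{Lie}\,M_i$, so
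\[\langle N_i,v_i\rangle=\tr(N_iX)=\tr(N_{i+1}X)=\langle N_{i+1},v_{i+1}\rangle.\]
As $\cB_0$ is a point, $\langle N,v_k\rangle=0$. But $v_k$ is arbitrary.
\end{proof}

\begin{prop}\label{dense}
In cases (i) and (ii) of Theorem \ref{intro}, all $P$ in a dense Zariski open subset of $\OG$ are in general position. In case (iii), condition (c) holds on a dense Zariski open set of $\bar P$.
\end{prop}

\begin{proof}
(i) A $p$-group has no non-trivial self-dual irreducible representation, and none of dimension $2$. So wild inertia acts through a torus, and its centralizer $\mathfrak l\subset\fg$ is a Levi subalgebra. The algebra $[\mathfrak l,\mathfrak l]$ is $0$, $\mathfrak{sl}_2$ or $\so_5$, and a generator of tame inertia acts on it by an inner automorphism with abelian fixed algebra. Hence the sum $\ft$ of $\fg_0$ and the centre of $\mathfrak l$ is a Cartan subalgebra, and $\cC(P)\subset\ft^\perp$.

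Either $\fg_{e-1}=\ft$, or $g=2$ and $\fg_{e-1}$ is a Levi subalgebra of semisimple rank one containing $\ft$. In the second case we apply Lemma \ref{chain} to $\ft\subset\fg_{e-1}\subset\fg$ and obtain (a). Its hypothesis holds because $\OG=\mathbf P^3$ under $\so_5=\mathfrak{sp}_4$, and the Borel subgroups of $\GL_2$ and of $\GL_1\times\Sp_2$ have open orbits there.

Let $\fg_{e-1}=\ft$. We show that $P$ is in general position if
\begin{equation}\label{noncrit}
P\cap Q=0\quad\text{for all $\ft$-stable }Q\in\OG.
\end{equation}
This condition also gives $P\cap Q^\perp=Q\cap P^\perp=0$. Suppose $X\in\ft$ has eigenvalues $0,\pm x_i$ and stabilizes $P$. Since $P\simeq D/Q^\perp$ for every $Q$, the sum $\sum\pm x_i$ is independent of the signs, and $X=0$. Dually, $\fn_P\to\ft^*$ is onto. So $\fn_P\cap\ft^\perp$ has dimension $g(g-1)/2\le1$.

It remains to exclude that $\cC(P)=\CC_pN\ne0$ and that the $\Gamma_{e-1}$-conjugates of $N$ generate a nilpotent algebra $\mathcal N$. Let $W$ be maximal among isotropic subspaces stable under $\Gamma_{e-1}$ and $N$. Then $\mathcal N$ kills $W^\perp/W$, since otherwise the last non-zero $\mathcal N^a(W^\perp/W)$ would be stable and isotropic. Choose a $\Gamma_{e-1}$-stable Witt decomposition $D=W\oplus D'\oplus W^*$. The operator $(1,0,-1)$ lies in $\fg_{e-1}=\ft$. So $W$ is $\ft$-stable, and lies in some $\ft$-stable $Q\in\OG$. Now $NQ\subset W\cap P^\perp=0$. The skew operator $N$ thus kills the hyperplane $P\oplus Q$, which forces $N=0$.

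(ii) The centralizers of the $\Gamma_i$ include the chain
\[\GL_1^g\subset\GL_2\times\GL_1^{g-2}\subset\dots\subset\GL_g\subset\SO_n.\]
The flag variety of $\GL_{j+1}$ is spherical under $\GL_j$, as branching is multiplicity free. The big cell of $\OG$ is the multiplicity free $\GL_g$-module $\mathrm{std}\oplus\wedge^2\mathrm{std}$. So Lemma \ref{chain} gives (a).

(iii) The condition on $\bar P$ in (c) defines an open subscheme of $\OG$ over $\mathbf Z[1/2]$. It is enough to show, for each pair of opposite Borel subgroups $B_\pm$, that the corresponding condition holds at some complex point. Consider pairs $(b,P)$, where $b$ is a morphism from $\mathbf P^1$ to the flag variety. They form countably many smooth varieties on which the relative positions of $(b(0),B_+)$, $(b(\infty),B_-)$ and $(b(1),P)$ are constant. Choose $P$ over which all of them are smooth over $\OG$.

Given $N\in\fn_P$ with $N_++zN_-$ always nilpotent, choose $b$ such that $N_++zN_-$ lies in the nilradical of $b(z)$. For a tangent vector $(\dot b,\dot P)$, the differential
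\[\langle N_++zN_-,\dot b(z)\rangle\frac{dz}{z(z-1)}\]
has residue $\langle N,\dot P\rangle$ at $1$, as in Lemma \ref{chain}. It has residue zero at $0$ and $\infty$, because $N_\pm$ is orthogonal to $\mathrm{Lie}\,B_\pm$. So $\langle N,\dot P\rangle=0$ for all $\dot P$, and $N=0$.
\end{proof}

\section{The hull of the Siegel-Hilbert eigensystems}

\subsection{Preliminary estimates}

Let $\Omega$ be a complete extension of $\CC_p$, and $\cF_\Omega$ the completion of $\Omega(y)$ for the Gauss norm. Write $\cF=\cF_{\CC_p}$. For $\omega\in M_n(\cF_\Omega)$, the Taylor series $\omega(y+z)=\sum\omega_iz^i$ has $\|\omega_i\|\le\|\omega\|$. Let $Y(\omega)=\sum Y_j(\omega)z^j$ be the solution of $dY/dz=\omega(y+z)Y$ with $Y_0=1$, so that
\begin{equation}\label{rec}
jY_j=\sum_{i<j}\omega_{j-1-i}Y_i.
\end{equation}
We call $\omega$ \emph{solvable} if $Y(\omega)$ converges for $|z|<1$. A change of basis $Q\in\GL_n(\cF_\Omega)$ replaces $Y$ by $Q(y+z)YQ(y)^{-1}$ and preserves solvability. The theorem of Dwork-Robba \cite{DR}, \cite[Chapter 18]{Ke} states that for solvable $\omega$
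\begin{equation}\label{DR}
\|Y_j(\omega)\|\le j^{n-1}\max(1,\|\omega\|)^{n-1}\qquad(j\ge1).
\end{equation}

\subsubsection{An upper bound}

\begin{lemma}\label{upper}
Let $\omega$ be solvable, $\|\omega\|,\|\omega'\|\le r\le1$ and $\|\omega-\omega'\|\le\epsilon r$. Then, with $C$ depending only on $n$ and $p$,
\[\|Y_j(\omega')\|\le C\max(1,jr)^{n-1}+\epsilon p^{2jr}.\]
\end{lemma}

\begin{proof}
By (\ref{rec}), $Y_j$ is a sum, over $0<j_1<\dots<j_l=j$, of products of $l$ Taylor coefficients divided by $j_1\cdots j_l$. Since $\sum_{p^a>1/r}j/p^a\le2jr$, we get
\[\|Y_j(\omega)-Y_j(\omega')\|\le\epsilon\prod_{i=1}^j\max(1,r/|i|)\le\epsilon p^{2jr}.\]

We bound $Y_j(\omega)$ by Frobenius descent. Let $\cF_1$ be the closure of $\Omega(y^p)$. Then $\cF_\Omega$ is the orthogonal sum of the $y^i\cF_1$, $0\le i<p$, and $y\,d/dy$ is a bijective isometry on each summand with $i\ne0$. If $r\le1/p$, successive approximation therefore gives a change of basis $Q$ with $\|Q-1\|<1$, after which $\omega=py^{p-1}\omega^{(1)}(y^p)$ with $\|\omega^{(1)}\|\le pr$.

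The series $Y(\omega^{(1)})$ converges on the open disc of radius $p^{-1/(p-1)}$. The preimage of this disc under $z\mapsto(y+z)^p-y^p$ is a disc, on which $Y(\omega)$ is invariant under $y+z\mapsto\zeta_p(y+z)$. So $Y(\omega)$ is invariant on all of $|z|<1$ and descends. Thus $\omega^{(1)}$ is solvable.

Repeat this $k$ times, where $q=p^k$ satisfies $1/p<qr\le1$. By (\ref{DR}), the norm of $Y(\omega^{(k)})$ at radius $\rho$ is $O(\max(1,|\log\rho|^{1-n}))$. The map $z\mapsto(y+z)^q-y^q$ sends the disc of radius $\rho$ into that of radius $\max(\rho^q,1/p)$. Cauchy's estimate at $\rho=\exp(-1/j)$ now gives $\|Y_j(\omega)\|=O(\max(1,j/q)^{n-1})$.
\end{proof}

\subsubsection{Two lower bounds}

Here $\omega=\sum_cR_c/(y-c)$, where the $R_c$ are constant matrices and the $c$ are finitely many integers of $\CC_p$ with distinct reductions. We write $\partial^{[i]}=\partial^i/i!$.

\begin{lemma}\label{expo}
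Let $q>1$ be a power of $p$. Suppose that $\max\|R_c\|$ and the spectral radius of $\sum R_c(y-c)^{-q}$ both equal $p^{1/2}/q$. Then $\|Y_{lq}(\omega)\|\ge p^{l/2}$ for all $l\ge1$.
\end{lemma}

\begin{proof}
The matrix $\Phi=q^{-1}\sum R_c(y-c)^{-q}$ has norm and spectral radius $p^{1/2}$. By (\ref{rec}), $\|Y_j\|\le p^{-1/2}$ for $0<j<q$, and $\|Y_q-\Phi\|\le1$. Leibniz's rule gives
\[\binom{j+q}{q}Y_{j+q}=\sum_{i=0}^q(\partial_y^{[q-i]}Y_j)Y_i.\]
By induction, the integer multiple $(lq)!\,q!^{-l}\,Y_{lq}$ differs from $\Phi^l$ by a matrix of norm at most $p^{(l-1)/2}$.
\end{proof}

\begin{lemma}\label{iter}
Suppose that $R_c\in M_n(\CC_p)$ and that some product of $n$ of the $R_c$ is non-zero. Let $Y_{j,n}$ be the coefficient of $b^n$ in the polynomial $Y_j(b\omega)$. Then $\max_{j\le J}\|Y_{j,n}\|\gg J^n$ as $J\to\infty$.
\end{lemma}

\begin{proof}
For words $w$ in the letters $c$, define $I_w\in\cF[[z]]$ by $I_\emptyset=1$, $\partial_zI_{cw}=I_w/(y+z-c)$ and $I_{cw}(0)=0$. Then $\sum_jY_{j,n}z^j=\sum R_{c_1}\cdots R_{c_n}I_{c_1\dots c_n}$. Let $\|\cdot\|_J$ be the largest norm of a coefficient of degree at most $J$. It is submultiplicative, and $\|I_w\|_J\le J^l$ for $w$ of length $l$. We prove by induction on $l$ that $\|I\|_J\gg J^l$ for every non-trivial $\CC_p$-linear combination $I$ of the $I_w$ of length $l$. The case $l=0$ is clear.

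Write $\partial_zI=\sum_cI^c/(y+z-c)$, where the $I^c$ are combinations of length $l-1$, not all trivial. Apply $\partial_z^{[q-1]}$, for a power $q\le J$ of $p$. The left side becomes $q\partial_z^{[q]}I$. For $0<i<q$ we have $\partial_z^{[i]}I^c=i^{-1}\partial_z^{[i-1]}\partial_zI^c$, whose norm is $O(qJ^{l-2})$. Hence
\[\Big\|\sum_c(y+z-c)^{-q}I^c\Big\|_J\le\max\big(q^{-1}\|I\|_{2J},\,CqJ^{l-2}\big).\]
Use this for $q=q_0,pq_0,\dots,p^{h-1}q_0$, where $h$ is the number of letters. The matrix $((y+z-c)^{-q})_{q,c}$ is invertible over $\cO_\cF[[z]]$, since its determinant reduces to a power of the Moore determinant of the $\mathbf F_p$-independent elements $1/(\bar y-\bar c)$. Therefore
\[J^{l-1}\ll\max_c\|I^c\|_J\le\max\big(q_0^{-1}\|I\|_{2J},\,C'q_0J^{l-2}\big).\]
Take $q_0\in[\delta J/p,\delta J]$ with $\delta$ small and fixed. The second term is then too small, and $\|I\|_{2J}\gg J^l$.
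\end{proof}

\subsection{A family of differential equations}

\subsubsection{The affinoid}

Let $R$ be the ring of self-dual deformations of $\bar\rho_f$ to $G_{F,S}$. The universal deformation is orthogonal. The ring $R$ is topologically generated by finitely many elements $X_i$ of its maximal ideal which are polynomials in Frobenius traces. On $\cS$ they are given by elements of $\fm$. By Lemma \ref{trace}(2), $\cS$ maps to the polydisc $|X_i|\le|p|^\epsilon$, $|t_\sigma|\le1$ over $\CC_p$.

Let $X$ be the reduced Zariski closure of $\cS$ in this polydisc, and $B$ its affinoid algebra. It carries a family of Galois representations, pulled back from $R$. The \emph{hull} of $\cS$ is the compact set
\[\hat\cS=\{x\in X:|b(x)|\le\sup_{s\in\cS}|b(s)|\text{ for all }b\in B\}.\]
Let $\cT$ be the tangent space of $X$ at $x_0$. A vector $\xi\in\cT$ is determined by the numbers $dt_\sigma(\xi)$ and by its class in $H^1(G_{F,S},\so(\rho_f))\otimes_E\CC_p$.

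\subsubsection{Berger's connection}

Fix an embedding $\sigma$, with place $v$. Put $K=F_v$ and extend $\sigma$ to $\tau:\bar K\to\CC_p$. Choose a large finite Galois extension $L/\QQ_p$ containing $K$, with maximal unramified subfield $L_0$, such that all $\rho_s$ are semistable over $L$ and $L(\mu_{p^\infty})/L$ is totally ramified. The space $D_\sigma$ is the $\tau$-component of $D_{\mathrm{st},L}(\rho_f)\otimes_E\CC_p$, which is also the $\sigma$-component of $D_{\rm dR}(\rho_f)\otimes_E\CC_p$. Define $D_{\sigma,s}$ likewise for $s\in\cS$.

For $L$ large enough the $(\varphi,\Gamma)$-module of our family over $L$ is free \cite[4.2.8, 4.2.9]{BC}. Its $\tau|_{L_0}$-component is a free module $\DD$ on $X\times\cA$, where $\cA$ is an annulus $r_0\le|u|<1$. The inertia group $I_K$ acts semilinearly on $\DD$, and preserves $|u|$. Write $\ell=\log(1+\pi)$ for Fontaine's period. Differentiating the action gives an operator $\nabla$ over the derivation $\ell\,d/d\ell$. The connection $\nabla\otimes d\ell/\ell$ on $\DD[1/\ell]$ commutes with $I_K$. We use the following facts from \cite[\S\S3--5]{Be}.

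\begin{itemize}
\item For $s\in\cS$ the connection is trivial over $\cO(\cA)[1/\ell,\log\pi]$. If $\rho_s$ is crystalline over $L$, then $\DD_s[1/\ell]=\cO(\cA)[1/\ell]\otimes D_{\sigma,s}$. These comparisons are first obtained near $|u|=1$, and Frobenius extends them to $\cA$.
\item Fix a large multiple $m$ of $[L_0:\QQ_p]$, and put $L_m=L(\mu_{p^m})$ and $\Delta=\Gal(L_m/L_0)$. The coordinate $u$ specializes to a uniformizer $u_m$ of $L_m$. The zeros of $\ell$ on the circle $|u|=|u_m|$ are simple, and are the points $z_\gamma=\tau\gamma(u_m)$, $\gamma\in\Delta$.
\item The completion of $\DD_s$ at $z_1$ is $\sum_i\ell^{-i}\Fil^iD_{\sigma,s}[[\ell]]$, with $\nabla=\ell\,d/d\ell$. The same holds at $z_\gamma$ for the embedding $\tau\gamma|_K$.
\end{itemize}

\subsubsection{Residues}

A vector $\xi\in\cT$ deforms the trivial connection on $D_\sigma((\ell))$ to $d-\varepsilon\omega_\xi$, where $\varepsilon^2=0$. The differential $\omega_\xi$ is well defined and skew up to exact forms. Let $N_\sigma(\xi)\in\so(D_\sigma)$ be its residue. Up to sign this is the $\sigma$-component of Kato's dual exponential map. So the class of $\xi$ is de Rham above $p$ exactly when all $N_\sigma(\xi)$ vanish.

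\begin{lemma}\label{tangent}
If $\sigma\notin\Sigma$, then $N_\sigma=0$. If $\sigma\in\Sigma$, then $N_\sigma(\xi)$ acts on $P_\sigma$ by the scalar $dt_\sigma(\xi)$. The map $\xi\mapsto(N_\sigma(\xi))_{\sigma\in\Sigma}$ is injective.
\end{lemma}

\begin{proof}
Fix $k>2k_{\sigma,1}$. Let $\DD'$ be the completion of $\DD$ at $z_1$, taken modulo $\ell^k$. It is a finite free $B$-module. At $s\in\cS$ the operator $\nabla$ on $\DD'$ is semisimple, with $(-i)$-eigenspace $\Fil^i/\Fil^{i+k}$. In the direction $\xi$ this eigenspace at $x_0$ lifts to a summand, on which $\nabla=-i-\varepsilon N_\sigma(\xi)$.

Let $J_+$, $J_0$, $J_-$ be the sets of integers $j-h$, where $0\le j<k$ and $h$ is a positive, zero or negative jump of $D_\sigma$, respectively. If $\sigma\notin\Sigma$, the product of the $\nabla-a$ over $a\in J_+\cup J_0\cup J_-$ vanishes at all $s$, hence on $\DD'$. So $\nabla$ is constant on each lifted summand. The summand with $i=1-k_{\sigma,1}$ lifts all of $D_\sigma$, and $N_\sigma=0$.

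If $\sigma\in\Sigma$, we have in the same way
\[\prod_{a\in J_+}(\nabla-a+t_\sigma)\prod_{a\in J_0}(\nabla-a)\prod_{a\in J_-}(\nabla-a-t_\sigma)=0.\]
The integer $-1$ lies in $J_+$ only. So $\nabla=-1-\varepsilon\,dt_\sigma(\xi)$ on the summand lifting $\Fil^1=P_\sigma$. Injectivity now follows from Proposition \ref{galois}(3).
\end{proof}

Now let $\sigma\in\Sigma$. Change a basis of $\DD$ by a matrix over $\cO(\cA)[1/\ell]$, so that at $x_0$ it becomes a basis of $D_\sigma$. The connection is then $d-\omega$ with $\omega(x_0)=0$. The derivative of $\omega$ along $\xi$ is a meromorphic form $\omega_\xi$ on $\cA$, invariant under $I_K$ up to exact forms.

Let $\Delta_i$ be the lower ramification groups of $\Delta$, and put $I_i=\Delta_i\cap\Gal(L_m/K)$. By Herbrand's theorem the images of the $I_i$ in $\SO(D_\sigma)$ are the groups $\Gamma_j$, with repetitions. We have
\begin{equation}\label{res}
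\mathrm{res}_{z_\gamma}\omega_\xi=\begin{cases}\gamma^{-1}\cdot N_\sigma(\xi)&\text{if }\gamma\in I_0,\\0&\text{otherwise.}\end{cases}
\end{equation}
The first case follows from invariance. In the second, $\tau\gamma|_K$ differs from $\sigma$ but has the same reduction. It is therefore not in $\Sigma$, and Lemma \ref{tangent} applies.

Let $N_{\rm in}(\xi)$ and $N_{\rm out}(\xi)$ be the residues of $\omega_\xi$ on thin annuli just inside and just outside the circle $|u|=|u_m|$. These annuli are stable under $I_K$, so
\begin{equation}\label{inout}
N_{\rm in},N_{\rm out}\in\fg_0,\qquad N_{\rm out}-N_{\rm in}=\#I_0\cdot\pr_0N_\sigma.
\end{equation}

\subsubsection{Solvability on the hull}

Consider a closed disc $|y|\le1$, with $y$ an affine function of $u$, whose Gauss point lies in $\cA$. Restricting to that point and dividing by $dy$, we view $\omega$ in $M_n(B\hat\otimes\cF)$. For $x\in X$ with completed residue field $\Omega$ we obtain $\omega(x)\in M_n(\cF_\Omega)$.

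\begin{lemma}\label{solv}
For $x\in\hat\cS$, the matrix $\omega(x)$ is solvable.
\end{lemma}

\begin{proof}
On the generic disc $|z|<1$ the function $\ell$ has no zero and $\log\pi$ has an analytic branch. So $\omega(s)$ is solvable for $s\in\cS$. By (\ref{DR}), $\|Y_j(\omega(s))\|\le Cj^{n-1}$ with $C$ independent of $s$ and $j$. Expand $Y_j(\omega)\in M_n(B\hat\otimes\cF)$ in an orthonormal basis of $\cF$. The coefficients lie in $B$, so the same bound holds on $\hat\cS$.
\end{proof}

Finitely many residue discs $|y-c|<1$ contain a zero of $\ell$ or the hole of $\cA$. Let $R_c(\xi)$ be the residue of $\omega_\xi$ along the boundary of such a disc. Integrating the other terms of the Mittag-Leffler expansion, which overconverges, gives
\begin{equation}\label{ML}
\omega_\xi=\sum_cR_c(\xi)\frac{dy}{y-c}+dU_\xi,
\end{equation}
with $U_\xi\in M_n(\cF)$ linear in $\xi$.

\subsection{Connected subsets of the hull}

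\begin{theo}\label{rigid}
The connected component $Z$ of $x_0$ in $\hat\cS$ is $\{x_0\}$.
\end{theo}

\begin{proof}
Suppose not. Let $d(x)$ be the largest absolute value at $x$ of a fixed finite set of generators of the ideal of $x_0$. Let $Z_r$ be the connected component of $x_0$ in $Z\cap\{d\le r\}$. As $Z$ is compact and connected, $Z_r$ contains a point with $d(x)=r$ for every small $r$.

Lift a basis of $\cT^*$ to functions in $B$ vanishing at $x_0$. Their values at $x$ define a vector $\xi(x)\in\cT\otimes\Omega$, and $b(x)=db(\xi(x))+O(d(x)^2)$ whenever $b(x_0)=0$. By Lemma \ref{tangent}, we reach a contradiction if we prove for each $\sigma\in\Sigma$ that
\begin{equation}\label{goal}
N_\sigma(\xi(x))=o(r).
\end{equation}
Here and below, estimates are uniform for $x\in Z_r$ as $r\to0$.

Fix a disc $|y|\le1$ as above. By (\ref{ML}), the change of basis $1-U_{\xi(x)}$ turns $\omega(x)$ into $\sum R_c(\xi(x))/(y-c)+O(r^2)$. Lemmas \ref{solv} and \ref{upper} then give a constant $C$ with the following property. If $\omega'=\sum R_c(\xi(x))/(y-c)+o(r)$ and $\Lambda\ge1$ is fixed, then for small $r$
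\begin{equation}\label{key}
\|Y_j(\omega')\|\le C\Lambda^{n-1}\qquad(j\le\Lambda/r).
\end{equation}

\emph{Step 1: discs with a single residue.} Suppose that only $c=0$ occurs. We claim that the spectral radius of $R_0(\xi(x))$ is $o(r)$. Otherwise it exceeds $\delta r$ somewhere on $Z_r$, for a fixed $\delta>0$ and a sequence $r\to0$. It is continuous and vanishes at $x_0$. So at some $x\in Z_r$ the matrix has an eigenvalue $a$ with $|a|=p^{1/2}/q$, where $q=O(1/r)$ is a power of $p$. Take $\omega'=R_0(\xi(x))/y$. Then $Y_j(a/y)$ is an eigenvalue of $Y_j(\omega')$, and Lemma \ref{expo} in rank one gives $\|Y_{lq}(\omega')\|\ge p^{l/2}$. For large fixed $l$ this contradicts (\ref{key}).

We apply the claim to the discs about $0$ of radius slightly smaller and slightly larger than $|u_m|$, and to the discs about $z_1$ of radius $|u_m|^{i+1/2}$, $i\ge1$. The zeros of $\ell$ in the latter disc are the $z_\gamma$ with $\gamma\in\Delta_i$, and they lie in one residue disc. By (\ref{res}), the residues concerned are
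\[N_{\rm in},\qquad N_{\rm out},\qquad\sum_{\gamma\in I_i}\gamma\cdot N_\sigma\quad(i\ge1).\]
Let $\cC'\subset\cT$ be the cone on which these are all nilpotent. It is cut out by the coefficients of their characteristic polynomials. By the Nullstellensatz and the claim, every linear form vanishing on $\cC'$ is $o(r)$ at $\xi(x)$.

On $\cC'$ we have $N_{\rm in}=N_{\rm out}=\pr_0N_\sigma=0$, by (\ref{inout}). Also $N_\sigma$ is nilpotent, so it kills $P_\sigma$ by Lemma \ref{tangent}. Thus $N_\sigma(\cC')\subset\cC(P_\sigma)$. We conclude that
\begin{equation}\label{span}
N_{\rm in}(\xi(x))=o(r),\qquad N_\sigma(\xi(x))=N'(x)+o(r),
\end{equation}
where $N'(x)$ is the image of $N_\sigma(\xi(x))$ under a linear projection onto the span of $\cC(P_\sigma)$. This proves (\ref{goal}) in case (a) of Definition \ref{gp}.

For the other cases, let $i$ be the largest index such that $I_i$ acts non-trivially on $D_\sigma$. We use the disc about $z_1$ of radius $|u_m|^{i+1}$. Two of its points $z_\gamma$ share a residue disc exactly when the $\gamma$ agree modulo $\Delta_{i+1}$. By (\ref{res}) and (\ref{span}), the estimate (\ref{key}) applies to
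\[\omega'=\#I_{i+1}\sum_{\gamma\in I_i/I_{i+1}}\frac{\gamma^{-1}\cdot N'(x)}{y-c_\gamma},\]
where the $c_\gamma$ have distinct reductions. Suppose that (\ref{goal}) fails along a sequence $r\to0$.

\emph{Step 2: case (b).} Here $N'(x)=b(x)N$ with $b\in B$, and $|b|>\delta r$ somewhere on $Z_r$, for a fixed $\delta>0$. The set $b(Z_r)$ is a connected subset of the affine line containing $0$. It therefore contains the Gauss point of radius $\delta r$. At a point $x\in Z_r$ above it, a polynomial in $b(x)$ has the norm of its largest term. The image of $I_i$ is $\Gamma_{e-1}$, so Lemma \ref{iter} gives
\[\max_{j\le\Lambda/r}\|Y_j(\omega')\|\gg(\delta r)^n(\Lambda/r)^n=(\delta\Lambda)^n,\]
with a constant independent of $\Lambda$. For large $\Lambda$ this contradicts (\ref{key}).

\emph{Step 3: case (c).} Here $i=0$. We take $y=u/z_1$ and use the norm given by the lattice in $D_\sigma$. We may choose the $c_\gamma$ so that $\gamma\mapsto c_\gamma$ identifies $I_0/I_1$ with $\mu_h$, where $p\nmid h$. Then $\gamma^{-1}$ acts as $\nu(c_\gamma)$, for a cocharacter $\nu$ of the torus with Lie algebra $\fg_0$. Changing $\nu$ by $h$ times a cocharacter, we may assume that $0<|\langle\alpha,\nu\rangle|<h$, in the real absolute value, for all roots $\alpha$. Call $\alpha$ positive if $\langle\alpha,\nu\rangle>0$.

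By connectedness there is $x\in Z_r$ with $\|\#I_1\cdot N'(x)\|=p^{1/2}/q$, where $q=O(1/r)$ is a power of $p$ and $q\equiv1\pmod h$. Scale $N'(x)$ to norm one. Its reduction lies in $\fn_{\bar P}$ and has no Cartan component, so it has the form $N_++N_-$. We have $\sum_{c\in\mu_h}c^k/(y-c)=hy^{k-1}/(y^h-1)$ for $0<k<h$. Hence in characteristic $p$
\[\sum_{c\in\mu_h}\frac{\nu(c)\cdot(N_++N_-)}{(y-c)^q}=\frac{h}{y^q(y^{qh}-1)}\;\nu(y^q)\cdot(N_++y^{qh}N_-).\]
By (c) this matrix is not nilpotent. Lemma \ref{expo} gives $\|Y_{lq}(\omega')\|\ge p^{l/2}$, which again contradicts (\ref{key}).
\end{proof}

\section{Approximation of Siegel-Hilbert modular forms}

\subsection{Constructing the approximating eigenforms}

Let $A$ be the closure, for the supremum norm, of the $\CC_p$-algebra of functions on $\cS$ generated by $\TT$ and the $t_\sigma$. Its spectrum $\mathcal M(A)$ is compact and contains $\cS$.

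\begin{lemma}\label{comp}
The point $x_0$ is a connected component of $\mathcal M(A)$.
\end{lemma}

\begin{proof}
Restriction to $\cS$ gives $B\to A$, and so a map $\mathcal M(A)\to\hat\cS$. By Theorem \ref{rigid}, the component $Z'$ of $x_0$ maps to $x_0$. The standard representation and the similitude character define a finite morphism $\mathrm{GSpin}_n\to\GL_n\times\GL_1$. Only finitely many central characters occur in $\cS$, since $w$ and $H$ are fixed. Hence each $T\in\TT$, viewed in $A$, is integral over $B$. The image of $Z'$ under $T$ is therefore finite and connected. So all generators of $A$ are constant on $Z'$.
\end{proof}

\begin{theo}\label{main}
Let $p$ be odd, and let $f$ be a cuspidal eigenform of regular weight $\kappa$ and level $H$, with $\bar\rho_f$ irreducible. Let $\Sigma$ be a set of embeddings with distinct reductions at which $f$ is generic. For all $t\in(t_0\mathbf Z_{\ge0})^\Sigma$ close enough to $0$ $p$-adically, there are cuspidal eigenforms $f_t$ of weight $\kappa+t$ and level $H$ such that, for every $T\in\TT$, the eigenvalue of $T$ on $f_t$ tends to its eigenvalue on $f$ as $t\to0$. Moreover $\tr\rho_{f_t}\to\tr\rho_f$ uniformly on $G_F$.
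\end{theo}

\begin{proof}
By Lemma \ref{comp} and compactness, $x_0$ has a basis of open and closed neighbourhoods $U$ in $\mathcal M(A)$. We may assume $U\cap\cS_0=\{x_0\}$. By the Shilov idempotent theorem \cite[Theorem 7.4.1]{Bk}, the characteristic function $1_U$ belongs to $A$. Choose a polynomial $\phi$ in the Hecke operators and the $t_\sigma$ with $\|\phi-1_U\|<|\mu(x_0)|$.

Then $|\tr_0(\phi)|=|\mu(x_0)|$. By Lemma \ref{trace}(1), $|\tr_t(\phi)|=|\mu(x_0)|$ for all $t$ close to $0$. If $\cS_t$ missed $U$, we would have $|\tr_t(\phi)|\le\|\phi-1_U\|$, because the multiplicities are integers. So $\cS_t$ meets $U$ for all $t$ close to $0$.

Let $T_1,T_2,\dots$ generate $\TT$, and choose $s_t\in\cS_t$ minimizing $\max_i2^{-i}|T_i(s_t)-T_i(x_0)|$. By the above this quantity tends to $0$. Proposition \ref{galois}(1) provides a cusp form $f_t$ with eigensystem $s_t$. The last assertion holds because the finitely many generators $X_i$ of $R$ converge.
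\end{proof}

\subsection{Complement}\label{compl}

For $g=1$ the hypotheses are explicit. Here $\rho_f=\mathrm{ad}^0r_f$, where $r_f$ is the usual two-dimensional representation. At a supercuspidal place above $p$, the Weil-Deligne representation of $r_f$ has two distinguished lines. They are the eigenlines of wild inertia, or those of inertia if wild inertia acts by scalars. Condition (\ref{noncrit}) says that the Hodge line is neither of them.

\begin{coro}
Let $p$ be odd and unramified in $F$. Let $f$ be a cuspidal Hilbert eigenform of weights at least $2$, supercuspidal at all places above $p$, with $\mathrm{ad}^0\bar r_f$ irreducible. If no Hodge line of $r_f$ is distinguished, then Theorem \ref{main} holds with $\Sigma$ the set of all embeddings.
\end{coro}

We have neither a proof nor a counterexample for an arbitrary eigenform of infinite slope. In irregular weight $f$ does not contribute to $\tr_0$. For Hodge filtrations in special position, and for most wild types in genus $g\ge3$, our estimates leave some tangent directions available to the hull. Finally, Proposition \ref{dense} is a local statement, and we have not verified general position for any particular eigenform of genus $g\ge2$.

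\end{document}
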